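\documentclass[aip,reprint,amsmath,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm,physics,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Uniqueness of the local-realistic theory for fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermionic theory is known to have a local-realistic model, whose ontic states are the Heisenberg-evolved annihilation operators, or descriptors. We prove that local realism forces this model. In any local-realistic model, two evolutions that leave five modes untouched give a subsystem the same ontic state if and only if they give it the same descriptors. The only exceptional initial states are those invariant under every unitary evolution. With infinitely many modes, the descriptor model is therefore unique on every other orbit. The same holds for qubits, and it follows that a single mode or qubit among $N$ needs $\Omega(4^N)$ real parameters in every continuous model. In a closed finite system uniqueness fails, and we construct a model strictly smaller than the descriptor model. For $N$ qubits in a pure state our model attains the exact minimum dimension, $4^N-2$. For fermions, no model saves more than a constant number of parameters.
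\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum theory violates Bell's inequalities, yet it can be formulated so that each subsystem has its own state, the states of the parts fix the state of the whole, and no operation alters the state of a distant system. Deutsch and Hayden \cite{DH} achieved this for qubits using Heisenberg-picture operators called descriptors. Raymond-Robichaud \cite{RR1,RR2} axiomatised such local-realistic models and built one from equivalence classes of transformations. B\'edard \cite{Bedard} showed that the two constructions agree for qubits. Tibau Vidal, Vedral and Marletto \cite{TVM} then obtained a local-realistic model for finitely many fermionic modes, in which the evolved annihilation operators represent the equivalence classes. Kuypers \cite{Kuypers} gives a recent review of the programme.

These are existence results, and the models they produce contain far more than the density operator. Wallace and Timpson \cite{WT} argued that the surplus is a gauge freedom that should be removed; for replies, see Refs.~\onlinecite{Deutsch12,Bedard25}. Removing all of it is incompatible with local realism \cite{RR2}. Keeping all of it is expensive: the descriptor of one qubit among $N$ has $\frac34 4^N$ real parameters \cite{Bedard}, a cost recently revisited by Marchildon \cite{Marchildon}. The lower bound that B\'edard gives for an arbitrary local and complete description is only of order $2^N/N$. To our knowledge, it has remained open whether some intermediate model could discard most of the surplus and still be local. The question is sharper for fermions, whose descriptors are not even observables.

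In this paper we answer it. We upgrade the existence theorem of Ref.~\onlinecite{TVM} to a uniqueness theorem: as long as five modes are left untouched, \emph{every} local-realistic model has the descriptors as its local ontic states (Theorem~\ref{thm:rigid}). The theorem assumes no continuity, and it covers mixed states, infinitely many modes, and qubits. It raises the general lower bound from $2^N/N$ to order $4^N$, which is optimal. We also treat closed finite systems, where the descriptor model turns out not to be minimal, and we bound how much smaller a model can be (Theorem~\ref{thm:closed}).

We fix our notation for fermions in section~\ref{sec:fermions} and state the axioms of local realism in section~\ref{sec:localrealism}. Section~\ref{sec:descriptors} presents the results and the ideas behind them, and section~\ref{sec:discussion} discusses their consequences and limits. The complete proofs are in Appendix~\ref{sec:appendix}.

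\section{Fermionic theory}
\label{sec:fermions}

Let $I$ be a finite or countably infinite set of modes, with operators obeying $\{f_j,f_l\}=0$ and $\{f_j,f_l^\dagger\}=\delta_{jl}$. When $I$ is finite we put $N=|I|$. We use the Majorana operators and the local parities
\begin{gather}
\gamma_j=f_j+f_j^\dagger,\qquad \tilde\gamma_j=i(f_j^\dagger-f_j),\nonumber\\
Z_j=1-2n_j=-i\gamma_j\tilde\gamma_j,
\end{gather}
where $n_j=f_j^\dagger f_j$. For finite $I$, the total parity is $\mathbb{P}=\prod_jZ_j$.

A subsystem is a finite or cofinite set $A\subseteq I$, with complement $\bar A$. We write $\cA_A$ for the algebra of polynomials in the operators of the modes in $A$. The Majorana monomials form a basis of it. By the parity superselection rule, the transformations local to $A$ form the group $\cT_A$ of \emph{even} unitaries in $\cA_A$, and we set $\cT=\cT_I$. Even elements of $\cA_A$ commute with all of $\cA_{\bar A}$. The physical states, forming a set $\cP$, are the states on $\cA_I$ that vanish on odd operators. For finite $I$ they are the density operators that commute with $\mathbb{P}$.

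We call a state \emph{inert} if every element of $\cT$ leaves it invariant. The inert states are those of the form $\alpha+\beta\mathbb{P}$ for finite $I$, and the tracial state for infinite $I$. With two or more modes, no pure state is inert.

If a projection $p$ commutes with a unitary $W$, we denote the controlled unitary by
\begin{equation}
W^p=pW+1-p .
\end{equation}
For qubits we use the same notation, with no parity restriction and with $Z_j=\sigma^z_j$. The only inert state of qubits is the maximally mixed one.

\section{Local realism}
\label{sec:localrealism}

\subsection{Realism}

We work in the framework of Raymond-Robichaud \cite{RR1,RR2}, with the terminology of Ref.~\onlinecite{TVM}. A realistic model has a set $\cR$ of ontic states and a group action $\star$ of $\cT$ on $\cR$. A map $\varphi$ from $\cR$ onto $\cP$ assigns to each ontic state its phenomenal state, and it satisfies $\varphi(U\star r)=U\varphi(r)U^\dagger$. The \emph{orbit} $\cT\star r$ consists of all ontic states that can evolve from $r$.

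\subsection{Locality}

In a local model, a projection $\pi_A$ gives the ontic state of each subsystem $A$. We write $r\sim_A s$ when $\pi_A(r)=\pi_A(s)$, and we omit braces for small sets of modes.

\begin{defi}
A realistic model is local-realistic if the following conditions hold.
\begin{itemize}
\item[(L1)] The relation $\sim_I$ is equality. For disjoint $A$ and $B$, we have $r\sim_{A\cup B}s$ if and only if $r\sim_As$ and $r\sim_Bs$.
\item[(L2)] If $W\in\cT_A$ and $r\sim_As$, then $W\star r\sim_AW\star s$.
\item[(L3)] If $W\in\cT_{\bar A}$, then $W\star r\sim_Ar$.
\item[(L4)] If $r\sim_As$, then $\varphi(r)$ and $\varphi(s)$ have the same reduced state on $A$.
\end{itemize}
\end{defi}

Condition (L1) is separability, that is, the existence of the join product $\odot$. Conditions (L2) and (L3) say that local transformations act on local states and that there is no action at a distance. Condition (L4) says that the ontic state of $A$ fixes what can be observed in $A$. Every model in the sense of Refs.~\onlinecite{RR1,RR2,TVM} satisfies these conditions. Conversely, given such relations, the quotients $\cR/\!\sim_A$ carry the required projections, actions and join products. By (L3) with $A=I$, global phases act trivially.

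For finite $I$, we call a model \emph{continuous} if $\cR$ and the local state spaces are Hausdorff spaces, and $\star$ and the $\pi_A$ are continuous. We need this notion only to speak of dimensions.

\subsection{The descriptor model}

Fix a Heisenberg state $\rho$. In the descriptor model, the ontic state of $A$ after an evolution $U$ is the family $(U^\dagger f_aU)_{a\in A}$ together with $\rho$. Theorem~1 of Ref.~\onlinecite{TVM} states that
\begin{equation}
U^\dagger f_aU=V^\dagger f_aV\ \ \forall a\in A
\iff UV^\dagger\in\cT_{\bar A}.
\label{eq:criterion}
\end{equation}
It is stated there for a single mode. The general case follows because $UV^\dagger$ is a polynomial and $\cA_B\cap\cA_C=\cA_{B\cap C}$. For qubits, Eq.~\eqref{eq:criterion} holds with $f_a$ replaced by $(\sigma_a^x+i\sigma^y_a)/2$ \cite{Bedard}.

By Eq.~\eqref{eq:criterion} and (L3), equal descriptors give equal local ontic states in any model. Each orbit of any model is thus a quotient of the descriptor model. Our task is to find out whether that quotient can be a proper one.

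\section{Descriptors}
\label{sec:descriptors}

\subsection{Descriptors are the only ontic states}

Our main result is the following.

\begin{theorem}
\label{thm:rigid}
Take any local-realistic model of fermionic theory, and an ontic state $r$ such that $\varphi(r)$ is not inert. Let $U,V\in\cT$ be such that $UV^\dagger\in\cT_S$ for a set $S$ that omits at least five modes. Then, for every subsystem $A$,
\begin{equation}
U\star r\sim_AV\star r\iff U^\dagger f_aU=V^\dagger f_aV\ \ \forall a\in A.
\end{equation}
The same holds for qubits, with three omitted qubits in place of five modes.
\end{theorem}

The omitted modes can be in any state, and they can be entangled with $S$. The hypothesis on $\varphi(r)$ is sharp, since an orbit above an inert state can be replaced by a single point.

With infinitely many modes, every transformation omits five of them, and the theorem becomes a classification.

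\begin{corollary}
\label{cor:unique}
Let $I$ be infinite. In any local-realistic model, the orbit of an ontic state $r$ with $\varphi(r)$ not inert is isomorphic to the descriptor model with Heisenberg state $\varphi(r)$.
\end{corollary}

Indeed, Theorem~\ref{thm:rigid} says that $(U^\dagger f_aU)_{a\in A}\mapsto\pi_A(U\star r)$ is a bijection onto the local states of the orbit, for each $A$. By construction these bijections preserve the actions, the projections, the join products and $\varphi$.

\subsection{From ontic states to projections}

The proof turns the problem into one about projections. As in the partial Boolean algebras of Kochen and Specker \cite{KS}, we multiply projections only when they commute. A \emph{congruence} is an equivalence relation $\approx$ on projections with two properties:
\begin{itemize}
\item if $p\approx p'$, then $1-p\approx1-p'$;
\item if $p\approx p'$ and $q\approx q'$ with $[p,q]=[p',q']=0$, then $pq\approx p'q'$.
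\end{itemize}
We use three of the untouched modes as a probe. Two projections count as equivalent when the probe's ontic state does not record which of them controlled it.

\begin{lemma}
\label{lem:congruence}
Fix an ontic state $r$, three modes $K=\{1,2,3\}$, and a finite set $T$ disjoint from $K$. For even projections $p,p'\in\cA_T$, define
\begin{equation}
p\approx p'\iff Z_1^p\star r\sim_KZ_1^{p'}\star r .
\label{eq:approx}
\end{equation}
Then $\approx$ is a congruence. If $1\approx0$, then $i\mu\nu\star r=r$ for any two distinct Majorana operators $\mu,\nu$ of $K$.
\end{lemma}

The product rule is obtained by writing a doubly controlled gate as a commutator of singly controlled ones, an idea taken from Barrington \cite{Barrington}.

The second ingredient is geometric. We identify subspaces with their projections. Two planes $M,M'$ are \emph{isoclinic at angle} $\theta$ if $MM'M=\cos^2\!\theta\,M$.

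\begin{lemma}
\label{lem:collapse}
Let $\approx$ be a congruence on the projections of a finite-dimensional complex Hilbert space. If $M\approx M'$ for two planes that are isoclinic at an angle $\theta\in(0,\pi/2]$, then $1\approx0$.
\end{lemma}

Now suppose that a model forgets some change in a descriptor. Then it identifies two different projections. The two remaining untouched modes supply the multiplicity needed to extract isoclinic planes from them. The two lemmas then force $\varphi(r)$ to be inert.

\subsection{The size of local ontic states}

For $|S|\geq1$, the group $\cT_S$ is a product of two unitary groups and has dimension $2^{2|S|-1}$. The descriptor of one mode therefore ranges over a manifold of dimension $\frac38 4^N$. No model does better by more than a constant factor.

\begin{corollary}
\label{cor:cost}
In any continuous local-realistic model of $N\geq7$ fermionic modes, the ontic state space of each mode contains an embedded manifold of dimension $\frac38 4^{N-5}$. For $N\geq4$ qubits, the corresponding dimension is $\frac34 4^{N-3}$.
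\end{corollary}

To see this, take $\varphi(r)$ pure and a set $S\ni a$ of $N-5$ modes, or of $N-3$ qubits. By Theorem~\ref{thm:rigid}, $U\mapsto\pi_a(U\star r)$ induces a continuous injection of the compact coset manifold of $\cT_{S\setminus\{a\}}$ in $\cT_S$. The target is Hausdorff, so this injection is an embedding.

\subsection{Closed systems}

It remains to consider transformations of a whole finite system. In the descriptor model, an orbit is the group $\cT$ modulo phases. Its dimension is $2^{2N-1}-1$ for fermions and $4^N-1$ for qubits. Let $d_N$ be the least dimension of an orbit $\cT\star r$ with $\varphi(r)$ pure, taken over all continuous local-realistic models.

\begin{theorem}
\label{thm:closed}
Let $N\geq2$. For qubits, $d_N=4^N-2$. For fermions,
\begin{equation}
2^{2N-1}-55\;\leq\;d_N\;\leq\;2^{2N-1}-2 .
\end{equation}
\end{theorem}

In both cases the upper bound comes from one construction. Given a Heisenberg state $\ket{\psi}$, we identify the evolutions $U$ and $Ue^{i\theta\ketbra{\psi}}$, although their descriptors differ. Separability survives because a nontrivial phase on a single vector never factors into two transformations that each omit a mode. This model also shows that Theorem~\ref{thm:rigid} is false when no mode is omitted.

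For the lower bounds, we show that a large group fixing an ontic state contains an involution that contradicts (L4).

\section{Discussion}
\label{sec:discussion}

Reference~\onlinecite{TVM} shows that descriptors suffice for a local-realistic account of fermions. We have shown that they are also necessary. In a world with infinitely many modes, no part of the Wallace--Timpson gauge freedom can be removed from a non-inert orbit while keeping local realism. In a closed system of qubits in a pure state, exactly one real parameter can be removed. This does not decide whether one should accept local realism, but it fixes the ontology that accepting it entails.

The theorem also explains why odd operators appear. The unitary $Z_a$ leaves every observable of mode $a$ unchanged and sends $f_a$ to $-f_a$. With six or more modes, Theorem~\ref{thm:rigid} says that $Z_a$ changes the ontic state of that mode, even in the vacuum. The evolved observables of a mode and the Heisenberg state therefore cannot determine its ontic state in any local-realistic model.

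The authors of Ref.~\onlinecite{TVM} suggest extending the formalism to irreversible dynamics. The last observation is an obstruction to doing so. An unread measurement of $n_a$ is the channel $\mathcal{D}(\rho)=(\rho+Z_a\rho Z_a)/2$, which satisfies $Z_a\circ\mathcal{D}=\mathcal{D}$. Suppose that channels acted on ontic states, respecting composition and $\varphi$. For $r$ above the vacuum, $\mathcal{D}\star r$ would lie above the vacuum and be fixed by $Z_a$, which is impossible. An irreversible local-realistic theory must therefore distinguish some processes that implement the same channel, for instance by retaining their environments.

Several questions remain. We have not determined the fermionic $d_N$ exactly, and we do not claim that five untouched modes is the least number that works. Our results concern one orbit at a time and say nothing about how local states in different orbits are related. Finally, the proofs use non-Gaussian transformations. Theories with fewer transformations, such as free fermions, or with other superselection rules, such as anyons, need a separate analysis.

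\onecolumngrid
\appendix

\section{Proofs and mathematical details}
\label{sec:appendix}

Throughout, we abbreviate $U\star r$ to $Ur$. We use (L1) freely to pass between a finite set of modes and its elements.

\medskip
\noindent\textbf{(Lemma \ref{lem:congruence})} \emph{The relation \eqref{eq:approx} is a congruence. If $1\approx0$, then $r$ is fixed by $i\mu\nu$ for any two distinct Majorana operators $\mu,\nu$ of $K$.}

\begin{proof}
The relation is clearly an equivalence. Since $Z_1^{1-p}=Z_1Z_1^p$, it respects complements by (L2).

Say that a pair $(x,y)$ of ontic states \emph{links} $(p,p')$ if
\begin{equation}
x\sim_Ky\qquad\text{and}\qquad Z_1^px\sim_KZ_1^{p'}y .
\end{equation}
Thus $p\approx p'$ means that $(r,r)$ links $(p,p')$. Given the first condition, the second needs checking only on mode $1$, by (L3). We let a pair of transformations $(g,g')$ act by $(x,y)\mapsto(gx,g'y)$.

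\emph{Step 1.} Suppose that $(x,y)$ links $(p,p')$. Let $g,g'\in\cT_{I\setminus\{1\}}$ satisfy $[g,p]=[g',p']=0$ and $gx\sim_Kg'y$. Then $(gx,g'y)$ links $(p,p')$, because
\begin{equation}
Z_1^pgx=gZ_1^px\sim_1Z_1^px\sim_1Z_1^{p'}y\sim_1g'Z_1^{p'}y=Z_1^{p'}g'y .
\end{equation}
In particular, linking is preserved by $(X,X)$ for every $X\in\cT_{\{2,3\}}$.

\emph{Step 2.} We show that if $(x,y)$ links $(p,p')$, then $Z_2^px\sim_KZ_2^{p'}y$. Put $u=i\gamma_1\gamma_3$ and $C=u^{n_2}\in\cT_K$. Then $C^2=1$, $CZ_2C=Z_2$ and $CZ_1C=Z_1Z_2$. By (L2) and (L3),
\begin{equation}
Z_2^pCx\sim_2Z_1^pZ_2^pCx=CZ_1^px\sim_2CZ_1^{p'}y=Z_1^{p'}Z_2^{p'}Cy\sim_2Z_2^{p'}Cy .
\end{equation}
For $j=1,3$ we have $Z_2^pCx\sim_jCx\sim_jCy\sim_jZ_2^{p'}Cy$. Hence $Z_2^pCx\sim_KZ_2^{p'}Cy$, and applying $C$ proves the claim.

Let $F\in\cT_{\{1,2\}}$ be the involution that swaps modes $1$ and $2$. Since $Z_1^pF=FZ_2^p$, the claim shows that $(Fx,Fy)$ links $(p,p')$. So linking is preserved by $(X,X)$ for all $X$ in the group $L$ generated by $F$ and $\cT_{\{2,3\}}$. This group contains the permutations of $K$, and hence every two-mode transformation on $K$.

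Let $\mathcal{V}=\{X^\dagger Z_1X:X\in L\}$. Even unitaries on two modes implement all $SO(4)$ rotations of their four Majorana operators. So $\mathcal{V}$ contains $i\mu\nu$ whenever $\mu,\nu$ are orthonormal real combinations of the Majorana operators of two modes in $K$. The pair $(Z_1^p,Z_1^{p'})$ preserves linking of $(p,p')$, because both entries are involutions. Conjugating by $L$, we find that
\begin{equation}
(V^p,V^{p'})\ \text{preserves linking of }(p,p')\ \text{for every }V\in\mathcal{V}.
\label{eq:Vp}
\end{equation}
If $1\approx0$, this gives $Vr\sim_Kr$. Also $Vr\sim_{\bar K}r$ by (L3), so $Vr=r$. This proves the last assertion of the lemma.

\emph{Step 3.} Let $p\approx p'$ and $q\approx q'$, with $[p,q]=[p',q']=0$. Let $\Lambda$ be the set of pairs that link both $(p,p')$ and $(q,q')$. It contains $(r,r)$ and is invariant under $(X,X)$ for $X\in L$.

Take $(x,y)\in\Lambda$. By \eqref{eq:Vp}, the pair $(Z_2^px,Z_2^{p'}y)$ links $(p,p')$. In particular its entries agree on $K$, so by Step 1 it also links $(q,q')$. Thus $\Lambda$ is invariant under $(Z_2^p,Z_2^{p'})$. By conjugation it is invariant under $(V^p,V^{p'})$ for all $V\in\mathcal{V}$, and by symmetry under $(V^q,V^{q'})$.

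Now choose $V_1=i\gamma_1\gamma_2$ and $V_2=i(\gamma_1+\tilde\gamma_1)\gamma_2/\sqrt2$ in $\mathcal{V}$. They are involutions with $V_1V_2=(1+iZ_1)/\sqrt2$, so $(V_1V_2)^2=iZ_1$. Checking the four joint eigenspaces of $p$ and $q$ gives
\begin{equation}
(V_1^pV_2^q)^2=i^{pq}Z_1^{pq},
\end{equation}
and likewise for $p',q'$. Therefore $i^{pq}Z_1^{pq}r\sim_Ki^{p'q'}Z_1^{p'q'}r$. The factors $i^{pq}$ and $i^{p'q'}$ lie in $\cT_T$, so (L3) removes them. Hence $pq\approx p'q'$.
\end{proof}

\noindent\textbf{(Lemma \ref{lem:collapse})} \emph{A congruence that identifies two planes isoclinic at an angle $\theta\in(0,\pi/2]$ satisfies $1\approx0$.}

\begin{proof}
A congruence respects orthogonal sums, since $p+q=1-(1-p)(1-q)$ when $pq=0$. Call a subspace \emph{null} if it is equivalent to $0$. Orthogonal sums of null subspaces are null. So are subspaces of null subspaces, by the product rule. We write $[v]$ for the line spanned by $v$.

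\emph{Step 1.} There are orthonormal vectors $u_1,u_2,w_1,w_2$ such that the $u_k$ span $M$ and the $\cos\theta\,u_k+\sin\theta\,w_k$ span $M'$. Identify their span with $\mathbb{C}^2\oplus\mathbb{C}^2$ through $u_k=(e_k,e_k)/\sqrt2$ and $w_k=(-ie_k,ie_k)/\sqrt2$. Then $M'$ is the image $D(M)$ of $M$ under the unitary
\begin{equation}
D(v,w)=(e^{-i\theta}v,e^{i\theta}w).
\end{equation}
Call a subspace $Y$ of this span \emph{good} if $Y\approx D(Y)$. Call a nonzero vector $(v,w)$, and its line, \emph{balanced} if $\|v\|=\|w\|$. We claim that every balanced line is good.

For $g\in U(2)$, let $M_g=\{(v,gv):v\in\mathbb{C}^2\}$. The plane $M_1=M$ is good. Suppose that $M_g$ is good and that $v$ is a unit vector. The plane $Q$ spanned by $(v,0)$ and $(0,gv)$ is invariant under $D$ and commutes with $M_g$. Multiplying $M_g\approx D(M_g)$ and its complement by $Q$ shows that $[(v,gv)]$ and $[(v,-gv)]$ are good.

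Hence, for any orthonormal basis $v_1,v_2$, the sum $[(v_1,gv_1)]+[(v_2,-gv_2)]$ is good. This sum is $M_{gt}$, where $t$ is the reflection with eigenvectors $v_1,v_2$ and eigenvalues $1,-1$. Every element of $SU(2)$ is a product of two such reflections, so $M_g$ is good for all $g\in SU(2)$. Since $SU(2)$ is transitive on unit vectors, the claim follows.

\emph{Step 2.} We find a null subspace of dimension four. Suppose first that $\theta=\pi/(2n)$ for an integer $n\geq1$. The map $D$ preserves balanced lines, so $\ell\approx D^n(\ell)$ for each such line $\ell$. These two lines are orthogonal, and multiplying by $\ell$ gives $\ell\approx0$. The space $\mathbb{C}^2\oplus\mathbb{C}^2$ has an orthonormal basis of balanced vectors, so it is null.

For general $\theta$, take unit vectors $v_1,v_2$ with real overlap $\tau\in[0,1)$. The vectors $x_1=(v_1,v_1)/\sqrt2$ and $x_2=(v_2,-v_2)/\sqrt2$ are orthonormal and balanced, so their span $Y$ is good. The matrix of overlaps
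\begin{equation}
\big(\langle x_k,Dx_l\rangle\big)_{k,l}=
\begin{pmatrix}\cos\theta&-i\tau\sin\theta\\-i\tau\sin\theta&\cos\theta\end{pmatrix}
\end{equation}
is a multiple of a unitary. So $Y$ and $D(Y)$ are isoclinic at the angle $\theta'$ with $\cos^2\theta'=\cos^2\theta+\tau^2\sin^2\theta$. As $\tau$ varies, $\theta'$ takes every value in $(0,\theta]$. We choose $\theta'=\pi/(2n)$ and apply the first case to $Y$ and $D(Y)$.

\emph{Step 3.} We finish with a sign argument of the Greenberger--Horne--Zeilinger type \cite{Mermin}. Let $b_1,b_2,b_3$ be orthonormal vectors in a null subspace, and let $b_0$ be any unit vector orthogonal to them. For $\{j,k,l\}=\{1,2,3\}$, define
\begin{equation}
p_j^\pm=[b_0+b_j]+[b_k\pm b_l].
\end{equation}
The second summand is null, so $p_j^+\approx[b_0+b_j]\approx p_j^-$.

The four vectors $b_0+\epsilon_1b_1+\epsilon_2b_2+\epsilon_3b_3$, with signs obeying $\epsilon_1\epsilon_2\epsilon_3=+1$, are orthogonal. Each is an eigenvector of $p_j^+$ with eigenvalue $(1+\epsilon_j)/2$. The same statement holds for $p_j^-$ with $\epsilon_1\epsilon_2\epsilon_3=-1$. So each of the two triples commutes, and
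\begin{equation}
[b_0+b_1+b_2+b_3]=p_1^+p_2^+p_3^+\approx p_1^-p_2^-p_3^-=0 .
\end{equation}
Changing the signs of $b_1,b_2,b_3$ shows that all four orthogonal vectors span null lines. Hence $[b_0]$ is null. Since $b_0$ was arbitrary, the whole space has an orthonormal basis of null lines, and $1\approx0$.
\end{proof}

\noindent\textbf{(Theorem \ref{thm:rigid})} \emph{If $\varphi(r)$ is not inert and $UV^\dagger$ omits five modes, or three qubits, then $Ur\sim_AVr$ exactly when $U$ and $V$ give the same descriptors on $A$.}

\begin{proof}
The implication ``$\Leftarrow$'' follows from Eq.~\eqref{eq:criterion} and (L3). For ``$\Rightarrow$'', replace $r$ by $Vr$ and $U$ by $UV^\dagger$, so that $V=1$ and $U\in\cT_S$. We may take $S$ finite. Suppose that
\begin{equation}
Ur\sim_ar\qquad\text{and}\qquad U^\dagger f_aU\neq f_a
\label{eq:forget}
\end{equation}
for some mode $a$, which must then belong to $S$. We will show that $\varphi(r)$ is inert.

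\emph{Step 1: two equivalent projections.} Label any five modes outside $S$ as $1,\dots,5$. Put $K=\{1,2,3\}$ and $T=S\cup\{4,5\}$, and define $\approx$ by \eqref{eq:approx}. Choose $\gamma\in\{\gamma_a,\tilde\gamma_a\}$ such that $\gamma'=U^\dagger\gamma U\neq\gamma$, and set
\begin{equation}
s=i\gamma\gamma_4,\qquad s'=i\gamma'\gamma_4,\qquad p=\frac{1+s}{2},\qquad p'=\frac{1+s'}{2}=U^\dagger pU .
\end{equation}
By \eqref{eq:forget} and (L3), we have $Ur\sim_Br$ for $B=\{a,1,2,3,4\}$. Since $Z_1^p\in\cT_B$, conditions (L2) and (L3) give
\begin{equation}
Z_1^pr\sim_KZ_1^pUr=UZ_1^{p'}r\sim_KZ_1^{p'}r .
\label{eq:seed}
\end{equation}
That is, $p\approx p'$.

\emph{Step 2: isoclinic planes.} An odd Hermitian operator is determined by its action on the even sector. So the even unitary $\gamma\gamma'\neq1$ has an eigenvector $\xi$ in the even sector of the Fock space of $S$, with an eigenvalue $\lambda\neq1$. Then $\gamma'\xi=\lambda\gamma\xi$ and $\gamma'\gamma\xi=\bar\lambda\xi$. The projection $Q\in\cA_S$ onto the span of $\xi$ and $\gamma\xi$ is even and commutes with $\gamma$ and $\gamma'$. Since $ss'=\gamma\gamma'$, we have $\{s,s'\}Q=2\,\mathrm{Re}\lambda\;Q$.

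Let $\Pi$ project onto either parity sector of the Fock space of $T$. On that space $Q\Pi$ has rank four, and it commutes with $s$, $s'$ and $Z_4$. Both $s$ and $s'$ anticommute with $Z_4$, so they are traceless on the range of $Q\Pi$. Hence $M=pQ\Pi$ and $M'=p'Q\Pi$ are planes, and $M\approx M'$ by Lemma~\ref{lem:congruence}. Using $ps'p=p\{s,s'\}p/2$, we obtain
\begin{equation}
MM'M=\frac{1+\mathrm{Re}\lambda}{2}\,M,\qquad \frac{1+\mathrm{Re}\lambda}{2}<1 .
\end{equation}
Every projection inside a parity sector is even, and $\Pi-q=\Pi(1-q)$ for $q\leq\Pi$. So $\approx$ restricts to a congruence on the sector, and Lemma~\ref{lem:collapse} gives $\Pi\approx0$. Adding the two sectors gives $1\approx0$. By Lemma~\ref{lem:congruence}, $r$ is fixed by $i\mu\nu$ for all distinct Majorana operators $\mu,\nu$ of $K$.

\emph{Step 3: the state is inert.} In particular $Z_jr=r$ for $j=1,2,3$. So \eqref{eq:forget} also holds with $U=Z_j$, $a=j$ and $S=\{j\}$. There are at least six modes, so we may repeat Steps 1 and 2 with any three modes other than $j$ as the probe. Every pair of modes avoids one of $1,2,3$. Hence $r$, and with it $\varphi(r)$, is fixed by $i\mu\nu$ for any two distinct Majorana operators of $I$.

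A Majorana monomial that contains $\mu$ and omits $\nu$ anticommutes with $\mu\nu$, so its expectation value vanishes. The only monomials left are $1$ and, for finite $I$, a multiple of $\mathbb{P}$. Thus $\varphi(r)$ is inert.

\emph{Qubits.} In Lemma~\ref{lem:congruence}, take $K=\{1,2\}$, $u=\sigma_1^x$, and let $L$ be generated by the swap and $\cT_{\{2\}}$. Take $V_1=\sigma_1^x$ and $V_2=(\sigma_1^x+\sigma_1^y)/\sqrt2$. With these choices and mode $3$ deleted, the proof is unchanged. It shows that $\approx$ is a congruence on all projections of $T$, and that $1\approx0$ makes every one-qubit Pauli operator on $K$ fix $r$.

Assume \eqref{eq:forget} and put $T=S\cup\{3\}$. Choose a projection $p$ on qubit $a$ with $p'=U^\dagger pU\neq p$. Equation~\eqref{eq:seed} holds with $B=\{a,1,2\}$, so $p\approx p'$. By Jordan's lemma \cite{Jordan}, the Hilbert space of $S$ is an orthogonal sum of subspaces of dimension at most two that are invariant under both projections. Since $p$ and $p'$ are distinct and have equal rank, there is an invariant plane $Q$ on which they are distinct lines. (If they commute, take one vector from $p(1-p')$ and one from $p'(1-p)$.) After tensoring with qubit $3$, the projections $pQ\approx p'Q$ are planes isoclinic at a nonzero angle. Lemma~\ref{lem:collapse} gives $1\approx0$, so $Z_1r=r$. Repeating the argument with $U=Z_1$ and $S=\{1\}$ shows that every one-qubit Pauli operator fixes $r$. Hence $\varphi(r)$ is maximally mixed.
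\end{proof}

\noindent\textbf{(Theorem \ref{thm:closed})} \emph{For $N\geq2$ qubits, $d_N=4^N-2$. For $N\geq2$ fermionic modes, $2^{2N-1}-55\leq d_N\leq2^{2N-1}-2$.}

\begin{proof}
\emph{Upper bounds.} Fix a pure physical state $\ket\psi$. Let $J\subset\cT$ be the two-dimensional torus of operators $e^{i\alpha}e^{i\theta\ketbra{\psi}}$. Take the cosets $UJ$ as ontic states, with $\cT$ acting on the left and $\varphi(UJ)=U\ketbra{\psi}U^\dagger$. Declare $x\sim_Ay$ when $y\in\cT_{\bar A}\,x$. All these spaces are Hausdorff, being quotients by compact groups. Conditions (L2), (L3) and (L4) are immediate, as is everything in (L1) except the ``if'' direction for nonempty $A$ and $B$.

So let $y=gx=g'x$, with $g\in\cT_{\bar A}$ and $g'\in\cT_{\bar B}$, and pick $j\in A$ and $l\in B$. Write $x=UJ$ and $\ket\chi=U\ket\psi$. After multiplying $g'$ by a phase, we have $g^\dagger g'=e^{i\theta\ketbra{\chi}}$. Hence
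\begin{equation}
G=g'-g=(e^{i\theta}-1)\,g\ketbra{\chi}
\end{equation}
has rank at most one. We show that $G=0$. Then $g=g'\in\cT_{\overline{A\cup B}}$, which proves (L1).

For fermions, let $\mu$ and $\nu$ be Majorana operators of modes $j$ and $l$. We have $\mu g\mu=g$ and $\nu g'\nu=g'$, and the two conjugations commute. So
\begin{equation}
G-\mu G\mu-\nu G\nu+\mu\nu G\nu\mu=0 .
\end{equation}
The first and last terms live in the parity sector of $\chi$, and the other two in the opposite sector. Therefore $\mu\nu G\nu\mu=-G$. The range of $G$ is then invariant under the anticommuting unitaries $\gamma_j\gamma_l$ and $\tilde\gamma_j\gamma_l$, so it cannot be a line.

For qubits, take a matrix element of $G$ between basis states of the qubits other than $j,l$. It is an operator $X\otimes1+1\otimes Y$ on qubits $j,l$, of rank at most one. If $X$ were not a scalar, it would have a nonzero off-diagonal entry in some basis. The operator would then have an invertible $2\times2$ block, which is impossible. So $X$ is a scalar, the rank is even, and the matrix element vanishes.

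This orbit has dimension $\dim\cT-2$. Adjoining, as a disjoint union, descriptor orbits above the remaining phenomenal states makes $\varphi$ surjective.

\emph{Lower bounds.} Take a continuous model and an ontic state $r$ with $\varphi(r)=\ketbra\psi$. For fermions we may assume that $\psi$ is even, because conjugation by $\gamma_1$ preserves each $\cT_A$ and exchanges the sectors. We may also assume $N\geq4$ for fermions, since otherwise the bound is trivial. Let
\begin{equation}
H=\{h\in\cT:hr=r,\ h\ket\psi=\ket\psi\}.
\end{equation}
This is a closed subgroup, and the stabiliser of $r$ is $U(1)\times H$. So the orbit has dimension $\dim\cT-1-\dim H$. We must show that $\dim H\leq1$ for qubits and $\dim H\leq54$ for fermions.

Let $H_0\subseteq H$ consist of the elements with determinant one, in each parity sector in the fermionic case. Then $\dim H\leq\dim H_0+1$ for qubits, and $\dim H\leq\dim H_0+2$ for fermions. We study the involutions $h\neq1$ in $H_0$. Their eigenspaces have even dimension, in each sector for fermions. Replacing $r$ by $Wr$ replaces $(h,\psi)$ by $(WhW^\dagger,W\psi)$, so we are free to conjugate.

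We use a controlled version of Raymond-Robichaud's argument that the wavefunction is not a complete local description \cite{RR2}. Let $t$ be a transformation and $q$ an allowed projection, commuting with each other and local to the modes other than $j,l$. Then
\begin{equation}
t\,(Z_jZ_l)^q\,x=x\quad\Longrightarrow\quad Z_j^qx\sim_{\{j,l\}}x .
\label{eq:bell}
\end{equation}
Indeed $Z_j^qx=tZ_l^qx$. By (L3), the left side agrees with $x$ on $l$, and the right side agrees with $x$ on $j$.

\emph{Case 1: qubits, or fermions with $h$ nontrivial on the odd sector.} For each occupation pattern $c$ of modes $3,\dots,N$, consider the plane spanned by $\ket{00,c},\ket{11,c}$ and the plane spanned by $\ket{01,c},\ket{10,c}$. After conjugation, $h=\pm1$ on each of these planes. We can also arrange that $h=+1$ on the first and $h=-1$ on the second plane for $c=0$, and that $\ket\psi=(\ket{00,0}+\ket{11,0})/\sqrt2$. Then $h=t(Z_1Z_2)^q$, with $t$ and $q$ diagonal in $c$ and $q=1$ at $c=0$. By \eqref{eq:bell}, $Z_1^qr\sim_{\{1,2\}}r$. But $Z_1^q\ket\psi=(\ket{00,0}-\ket{11,0})/\sqrt2$ has a different reduced state on $\{1,2\}$, which contradicts (L4).

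For qubits, $H_0$ therefore has no involution. A compact Lie group of positive dimension contains a circle, and hence an involution. So $\dim H_0=0$, which completes the proof for qubits.

\emph{Case 2: fermions with $h$ trivial on the odd sector.} Let $E$ be the $-1$ eigenspace of $h$, and let $m=\dim E\leq2^{N-1}-2$. We show that $m\geq6$ is impossible.

We first need an auxiliary fact. Let $q_0\leq q$ be even projections on the modes other than $j,l$. Then
\begin{equation}
(-\mathbb{P})^qx=x\quad\Longrightarrow\quad i^{\,n_jq_0}x\sim_jx .
\label{eq:phase}
\end{equation}
The operator $(-\mathbb{P})^q$ has the form in \eqref{eq:bell} and commutes with $\cT_{\{j,l\}}$. Applying \eqref{eq:bell} to $Xx$ gives $(X^\dagger Z_jX)^qx\sim_{\{j,l\}}x$ for all $X\in\cT_{\{j,l\}}$. The swap of modes $j,l$ is $F=1-2d^\dagger d$ with $d=(f_j-f_l)/\sqrt2$, which is such a conjugate of $Z_j$. Now $i^{\,n_jq_0}=F^q\,i^{\,n_lq_0}F^q$. Each of the three factors commutes with $(-\mathbb{P})^q$, and leaves $\pi_j$ unchanged on the states fixed by it. This proves \eqref{eq:phase}.

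Suppose that $m\geq6$, and let $c$ now denote the occupation pattern of modes $5,\dots,N$. After conjugation we may assume that
\begin{equation}
\ket\psi=\frac{\ket{0000,0}+\ket{1111,0}}{\sqrt2},\qquad E=E_0\oplus E_1 .
\end{equation}
Here $E_0$ is spanned by the six two-particle basis states with $c=0$. The space $E_1$ is spanned by $m-6$ of the $2^{N-1}-8$ even basis states with $c\neq0$, chosen in pairs related by flipping the first four occupations.

Define a diagonal unitary $k\in\cT$ as follows. For $c\neq0$ it equals $1$. For $c=0$ it equals $1,1,i,-1,-1$ on states with $0,1,2,3,4$ particles, respectively. For each $j\leq4$, comparing the phases of basis states related by $f_j$ gives
\begin{equation}
k^\dagger f_jk=i^{\,\Pi_j}f_j,\qquad \Pi_j=\text{the projection onto }E_0\oplus\gamma_jE_0 .
\end{equation}

Fix $j\leq4$ and any $l\neq j$. Let $q_0\leq q$ project onto $3$ and $m/2$ occupation patterns of the modes other than $j,l$. On the even sector, $\cT_{I\setminus\{j\}}$ acts by arbitrary independent unitaries on the subspaces $n_j=0$ and $n_j=1$. Both $E_0$ and $E_1$ split equally between these two subspaces. So some $W\in\cT_{I\setminus\{j\}}$ maps $E_0$ and $E$ onto the even parts of the ranges of $q_0$ and $q$. Then $WhW^\dagger=(-\mathbb{P})^q$ fixes $Wr$, and $W\Pi_jW^\dagger=q_0$.

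The evolution $i^{\,n_jq_0}W$ gives mode $j$ the descriptor $W^\dagger i^{\,q_0}f_jW=i^{\,\Pi_j}f_j$, the same as $k$ does. By Eqs.~\eqref{eq:criterion} and \eqref{eq:phase} and by (L3),
\begin{equation}
kr\sim_ji^{\,n_jq_0}Wr\sim_jWr\sim_jr .
\end{equation}
This holds for $j=1,\dots,4$, so $kr\sim_{\{1,2,3,4\}}r$. But $k\ket\psi=(\ket{0000,0}-\ket{1111,0})/\sqrt2$ has a different reduced state on these modes, which contradicts (L4).

\emph{Conclusion for fermions.} Every involution in $H_0$ thus has at most four eigenvalues equal to $-1$. If $H_0$ has rank $\kappa$, a maximal torus contains a subgroup $\mathbb{Z}_2^\kappa$. In a common eigenbasis, its sign patterns form a binary linear code of dimension $\kappa$. Such a code projects onto some $\kappa$ of its coordinates, so it has a word of weight at least $\kappa$. Hence $\kappa\leq4$. By the classification of compact Lie algebras \cite{BtD}, a compact Lie group of rank at most four has dimension at most $52$, the dimension of $F_4$. Therefore $\dim H\leq54$.
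\end{proof}

\twocolumngrid

\begin{thebibliography}{99}
\bibitem{DH} D. Deutsch and P. Hayden, ``Information flow in entangled quantum systems,'' Proc. R. Soc. A \textbf{456}, 1759 (2000).
\bibitem{RR1} P. Raymond-Robichaud, ``The equivalence of local-realistic and no-signalling theories,'' arXiv:1710.01380.
\bibitem{RR2} P. Raymond-Robichaud, ``A local-realistic model for quantum theory,'' arXiv:2010.14303.
\bibitem{Bedard} C. A. B\'edard, ``The cost of quantum locality,'' arXiv:2001.09646.
\bibitem{TVM} N. Tibau Vidal, V. Vedral, and C. Marletto, ``A local-realistic theory for fermions,'' arXiv:2201.04553.
\bibitem{Kuypers} S. Kuypers, ``Restoring locality: The Heisenberg picture as a separable description of quantum theory,'' arXiv:2601.06522.
\bibitem{WT} D. Wallace and C. G. Timpson, ``Non-locality and gauge freedom in Deutsch and Hayden's formulation of quantum mechanics,'' arXiv:quant-ph/0503149.
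\bibitem{Deutsch12} D. Deutsch, ``Vindication of quantum locality,'' Proc. R. Soc. A \textbf{468}, 531 (2012).
\bibitem{Bedard25} C. A. B\'edard, ``Realism and the inequivalence of the two quantum pictures,'' arXiv:2510.02138.
\bibitem{Marchildon} L. Marchildon, ``Remarks on the cost of quantum locality,'' arXiv:2611.35417.
\bibitem{KS} S. Kochen and E. P. Specker, ``The problem of hidden variables in quantum mechanics,'' J. Math. Mech. \textbf{17}, 59 (1967).
\bibitem{Barrington} D. A. Barrington, ``Bounded-width polynomial-size branching programs recognize exactly those languages in NC$^1$,'' J. Comput. Syst. Sci. \textbf{38}, 150 (1989).
\bibitem{Mermin} N. D. Mermin, ``Simple unified form for the major no-hidden-variables theorems,'' Phys. Rev. Lett. \textbf{65}, 3373 (1990).
\bibitem{Jordan} C. Jordan, ``Essai sur la g\'eom\'etrie \`a $n$ dimensions,'' Bull. Soc. Math. France \textbf{3}, 103 (1875).
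\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups} (Springer, 1985).
\end{thebibliography}

\end{document}
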